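\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wLO}{\omega_{\rm LO}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Bounds on the quasiparticle weight of a quantum wire electron-phonon system at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous upper bounds on the Green's function of a one-dimensional electron gas with spin, a parabolic band, long-range Coulomb repulsion, and Fr\"ohlich coupling to longitudinal optical phonons. Neither interaction is assumed weak. We first let the donor charge carry a slowly varying random modulation whose amplitude vanishes as the length scale $D$ grows. The typical density matrix at distance $D$, and the typical tunneling weight within an energy $1/D$ of threshold, are then at most $\exp\{-[\sqrt{r_s}/6-o(1)]\ln^{3/2}D\}$, where $r_s$ contains the static dielectric constant. This law and its coefficient were previously known from bosonization of a linearized forward-scattering model, while the GW approximation gives only a logarithmic suppression. For a parabolically confined wire no modulation is needed. There the imaginary-time Green's function is bounded by that of a Poisson series of plasmon satellites, and the quasiparticle weight away from the center vanishes in a long wire. The same bound holds for the typical weight in any bounded stationary impurity potential.
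\end{abstract}

\maketitle

\section{INTRODUCTION}

Whether an electron injected into a quantum wire survives as a quasiparticle is a basic question about one-dimensional (1D) conductors, and it is tested directly in tunneling experiments. Most wires are made of polar semiconductors. Their carriers repel one another through the long-range Coulomb force, and they also exchange longitudinal optical (LO) phonons through the Fr\"ohlich coupling. A theory of the injected electron has to contain both interactions.

Hwang, Hu, and Das Sarma \cite{hhd} treated the two together in the GW approximation. They found that the renormalization factor $Z$ of the clean wire vanishes logarithmically at the Fermi momentum, and that the main spectral peak has plasmon and phonon satellites. They also found that a finite $Z$ returns when impurity scattering is included in the polarizability, as it does without phonons \cite{hu}. The calculation assumes weak coupling and omits vertex corrections. Since its leading term diverges, it cannot settle the low-energy behavior.

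Most nonperturbative information comes from the Tomonaga-Luttinger model. Schulz \cite{schulz} showed that Coulomb forces make its Green's function decay as $\exp(-{\rm const}\times\ln^{3/2}x)$. Wang, Millis, and Das Sarma \cite{wang} worked out the coefficient, the subleading terms, and the tunneling density of states (see also Refs.~\onlinecite{gs,vu}). Optical phonons have been added to the short-range model \cite{meden,bk}. These works linearize the band and either discard backscattering or assume that it is irrelevant. For a realistic band, the rigorous renormalization group establishes Luttinger behavior when the forces are weak and of short range \cite{bfm}. It does not reach the Coulomb wire, whose effective coupling grows with distance. Sum-rule inequalities \cite{ps,momoi} hold at any coupling, but they take a bound on the susceptibility as a hypothesis. A recent Monte Carlo study of the Coulomb wire resolved no departure from ordinary Luttinger scaling \cite{bon}.

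Here we bound the Green's function of the microscopic electron-phonon Hamiltonian itself. We keep spin, band curvature, backscattering, and phonon retardation, and we allow any strength of either interaction. Our main result, Eq.~(\ref{main}), is Schulz's law as an upper bound, with the coefficient given by bosonization. It involves an average over a small, slowly varying modulation of the donor charge, which disappears in the limit considered. Our second result, Eqs.~(\ref{trap1}) and (\ref{trap2}), is a weaker bound for a parabolically confined wire, which needs no modulation and allows impurities. To our knowledge neither bound has been derived before for this Hamiltonian at any nonzero coupling.

The method combines several known ideas. Imaginary gauge transformations were used to bound thermal correlations by McBryan and Spencer \cite{ms} and by Koma and Tasaki \cite{kt}, and to bound heat kernels by Davies \cite{davies}. We use a time-dependent one, which follows the charge-spreading trajectory of Levitov and Shytov \cite{ls}. This reduces the problem to static screening. We then prove the required screening property by deforming the electron coordinates, as is done for classical Coulomb gases \cite{leble}, and by averaging over a random field, in the spirit of Aizenman and Wehr \cite{aw}.

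Section II defines the model. In Sec.~III we bound the Green's function by ground-state energies and estimate those energies. Section IV contains the results, and Sec.~V a summary. Throughout, $\hbar$, the band mass $m$, and the mean electron density are set equal to one.

\section{MODEL}

We consider spin-$1/2$ electrons in the lowest subband of a wire at zero temperature. The transverse probability density $w({\bf r})$ is bounded and has compact support. (Ref.~\onlinecite{hhd} sets the thickness to zero for simplicity, whereas we keep it finite.) The Coulomb matrix element is
\begin{equation}
V_c(q)=\frac{2e^2}{\epsilon_\infty}\int d^2r\,d^2r'\,w({\bf r})w({\bf r}')K_0(|q||{\bf r}-{\bf r}'|),
\end{equation}
and the Fr\"ohlich matrix element is given by $M_q^2=\frac12\wLO V_c(q)(1-\epsilon_\infty/\epsilon_0)$. We allow any $\wLO>0$ and any finite $\epsilon_0\ge\epsilon_\infty$. The statically screened interaction $V=(\epsilon_\infty/\epsilon_0)V_c$ is positive, integrable, and decreasing in $|q|$. For small $q$,
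\begin{equation}
V(q)=\frac{\pi^2r_s}{4}\left[\ln\frac1{|q|}+O(1)\right],\qquad r_s=\frac{4me^2}{\pi k_F\epsilon_0},
\label{V}
\end{equation}
with $k_F=\pi/2$. This is the definition of $r_s$ used in Ref.~\onlinecite{hhd}.

We first close the wire into a ring of integer length $L$. It holds $N=L$ electrons, or $L\pm1$ after a tunneling event. The electron density is $\rho(x)=\sum_i\delta(x-x_i)$, and we write $\rho(f)=\sum_if(x_i)$. The donors have density $N/L+\beta(x)$, where $\beta$ has zero mean, so the net charge is $\nu=\rho-N/L-\beta$. Fourier components are defined by $\nu_q=\int\nu e^{-iqx}dx$, and sums over $q$ omit $q=0$. For each $q$ only one combination $a_q$ of the dispersionless bulk phonons couples to the wire. The Hamiltonian is
\begin{equation}
H=\sum_i\frac{p_i^2}{2}+\sum_q\left[\frac{V_c(q)}{2L}|\nu_q|^2+\wLO a_q^\dagger a_q+\frac{M_q}{\sqrt L}\left(a_q^\dagger\nu_q+{\rm h.c.}\right)\right].
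\end{equation}
The Coulomb self-interaction included here is a constant at fixed $N$.

Let $\tilde\nu_q=[V(q)/L]^{1/2}\nu_q$ and $\|\nu\|_V^2=\sum_q|\tilde\nu_q|^2$. Completing the square gives
\begin{equation}
H(\beta)=\sum_i\frac{p_i^2}{2}+\frac12\|\nu\|_V^2+\wLO\sum_q(a_q+g\tilde\nu_q)^\dagger(a_q+g\tilde\nu_q),
\label{H}
\end{equation}
with $g^2=(\epsilon_0/\epsilon_\infty-1)/2\wLO$. All three terms are nonnegative. The unitary shift $a_q\to a_q+g\tilde\beta_q$ leaves the electron operators unchanged and removes $\beta$ from the last term. After this shift,
\begin{equation}
H(\beta)=H(0)+\rho(h)+\tfrac12\|\beta\|_V^2,\qquad h_q=-V(q)\beta_q .
\label{shift}
\end{equation}

Let $D\le L/2$ be the large length at which the wire is probed, and put
\begin{equation}
\Lambda=\ln D,\qquad q_0=\exp(-\Lambda^{11/12}).
\end{equation}
We take $\beta$ to be a centered stationary Gaussian field with
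\begin{equation}
\E|\beta_q|^2=Lc(q),\qquad c(q)=\frac{\Lambda^{-5/2}}{|q|+1/D}\quad(0<|q|\le2q_0),
\label{c}
\end{equation}
and with no other Fourier components. Here $\E$ denotes the average over $\beta$. Comparing sums with integrals, we find
\begin{equation}
\E\beta(x)^2\le\Lambda^{-3/2},\qquad \E\|\beta\|_V^2=\sum_qV(q)c(q)\le CL\Lambda^{-1/2}.
\label{small}
\end{equation}
As $D\to\infty$ the amplitude of the modulation vanishes and its shortest wavelength diverges. Its maximum over a stretch of length $D$ also vanishes, being typically $O(\Lambda^{-1/4})$. Here and below $D$ is sufficiently large, and constants $C$ may depend on $r_s$, $\epsilon_0/\epsilon_\infty$, $\wLO$, and $w$, but not on $D$ or $L$.

Our second geometry is an infinite line without donors. The sums in Eq.~(\ref{H}) become integrals, $\nu=\rho$, and the electrons are held by the potential $\frac12\Omega^2x^2+U(x)$. The impurity potential $U$ is either zero or any bounded random field whose distribution is translation invariant. In this geometry $\E$ is the average over $U$.

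\section{ELECTRON GREEN'S FUNCTION}

Let $\Psi$ be a normalized ground state of $N$ electrons, with energy $E_N$, and let $\psi^\dagger(u)$ create an electron in the spin orbital $u$. For intervals $I$ and $J$ we define
\begin{align}
\Gamma(I,J)&=\sup\left|\langle\Psi|\psi^\dagger(u)\psi(v)|\Psi\rangle\right|,\\
\G_+(I,\tau)&=\sup\,\langle\Psi|\psi(u)e^{-\tau(H-E_{N+1})}\psi^\dagger(u)|\Psi\rangle .
\end{align}
The suprema run over all ground states and over normalized $u$ and $v$ supported in $I$ and $J$, respectively. The hole function $\G_-$ is obtained by exchanging $\psi$ with $\psi^\dagger$ and using $E_{N-1}$. The expectation values in $\G_\pm$ are Laplace transforms of the spectral function of $u$, with energies measured from threshold. The largest spectral weight within an energy $\varepsilon$ of threshold therefore obeys
\begin{equation}
W_\pm(I,\varepsilon)\le e^{\varepsilon\tau}\G_\pm(I,\tau).
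\label{W}
\end{equation}
For unit intervals a distance $D$ apart, a Fermi liquid would have $\Gamma\sim Z/D$ and $W_\pm\sim Z\varepsilon$.

{\it Reduction to ground-state energies.} For a bounded real function $f$, define the logarithm of an operator norm in the $N$-electron sector,
\begin{equation}
B_N(f,T)=\ln\left\|e^{\rho(f)}e^{-T(H-E_N)}\right\| .
\end{equation}
Clearly $\ln\|e^{\rho(f)}\Psi\|\le B_N(f,T)$ for every $T$. The Schwarz inequality then gives
\begin{equation}
B_N(f,T)+B_N(-f,T)\ge0 .
\label{pos}
\end{equation}
We also have $\psi^\dagger(u)=e^{\rho(f)}\psi^\dagger(e^{-f}u)e^{-\rho(f)}$, and the operator norm of $\psi^\dagger(u)$ is the $L^2$ norm of $u$. This identity and its adjoint, used with $f$ or $-f$, give
\begin{align}
\ln\Gamma(I,J)&\le-\inf_If+\sup_Jf+B_N(f,T)+B_N(-f,T),\label{G1}\\
\tfrac12\ln\G_\pm(I,2T)&\le-\inf_If+B_{N\pm1}(\pm f,T)+B_N(\mp f,T'),\label{G2}
\end{align}
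for any $T,T'>0$.

To estimate $B_N$, choose a path $f_\tau(x)$ from $f_0=0$ to $f_T=f$ that is smooth in $\tau$ and Lipschitz in $x$. For any vector $\Theta$ let $\Theta_\tau=e^{\rho(f_\tau)}e^{-\tau(H-E_N)}\Theta$. Only the kinetic energy fails to commute with $\rho(f)$, so the Hermitian part of $e^{\rho(f)}He^{-\rho(f)}$ is $H-\frac12\rho(f'^2)$. Hence
\begin{equation}
\frac12\frac{d}{d\tau}\|\Theta_\tau\|^2=-\langle\Theta_\tau|H+\rho(\phi_\tau)-E_N|\Theta_\tau\rangle,\qquad
\phi_\tau=-\partial_\tau f_\tau-\tfrac12(\partial_xf_\tau)^2 .
\end{equation}
Let $E_N[\phi]$ be the ground-state energy of $H+\rho(\phi)$. The variational principle and an integration over $\tau$ give
\begin{equation}
B_N(f,T)\le\int_0^Td\tau\,\left(E_N-E_N[\phi_\tau]\right).
\label{master}
\end{equation}
This holds in both geometries. The rest of this section estimates the right-hand side on the ring, where $N$ may be any of $L$ and $L\pm1$.

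{\it Dependence of the energy on the donor charge.} Let $F(\beta)$ be the ground-state energy of $H(\beta)$. A Fermi sea with no phonons has $\langle|\rho_q|^2\rangle\le N$, so $0\le F(0)\le CL$. We now show that
\begin{equation}
\E|F(\beta)-F(0)|\le CL\delta,\qquad\delta=\Lambda^{-3/4}\ln\Lambda,
\label{energy}
\end{equation}
for every centered stationary Gaussian $\beta$ whose spectrum does not exceed $4c(q)$.

Suppose first that $\beta$ is a fixed function of zero mean with $|\beta|\le2\delta$ and $|\beta'|\le2\delta$. The map $\Phi(x)=x+(L/N)\int_0^x\beta$ is a diffeomorphism of the ring, and it carries the donor charge into the uniform one. Write $\Phi_*\nu$ for the image of a charge distribution under $\Phi$. The electrostatic energy has the variational form
\begin{equation}
\|\nu\|_V^2=\sup_\zeta\int dx\,d^2r\left[2\zeta(x,{\bf r})w({\bf r})\nu(x)-\frac{\epsilon_0}{4\pi e^2}|\nabla\zeta|^2\right].
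\end{equation}
Replacing $\zeta(x,{\bf r})$ by $\zeta(\Phi(x),{\bf r})$ turns the first term into that for $\Phi_*\nu$. It changes the second by a factor $1+O(\delta)$. Thus $\|\Phi_*\nu\|_V=[1+O(\delta)]\|\nu\|_V$, uniformly over neutral $\nu$. On the vectors $\tilde\nu$, the invertible linear map $\Phi_*$ therefore has a polar decomposition $\mathcal{UP}$, with $\mathcal U$ unitary and $\|\mathcal P-1\|\le C\delta$.

Now apply to $H(0)$ the unitary change of coordinates $x_i\to\Phi(x_i)$, together with the rotation $a\to\mathcal Ua$ of the phonon modes. Because the phonons have no dispersion, the result is Eq.~(\ref{H}) with the two replacements
\begin{equation}
\partial_i\to\frac1{\Phi'(x_i)}\left[\partial_i-\frac{\Phi''(x_i)}{2\Phi'(x_i)}\right],\qquad\tilde\nu\to\mathcal P\tilde\nu .
\end{equation}
Each term of the energy is a squared norm, and we apply $|A+B|^2\le(1+\delta)|A|^2+(1+\delta^{-1})|B|^2$ to each. The error in the phonon term is at most $C\delta\|\nu\|_V^2$, which is controlled by the second term of Eq.~(\ref{H}). The transformed Hamiltonian is thus at most $(1+C\delta)H(\beta)+CN\delta$, and the same inequality holds with the two operators exchanged. It follows that $|F(\beta)-F(0)|\le CL\delta$.

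For Gaussian $\beta$, clip the values of $\beta$ to $[-\delta,\delta]$, and let $y$ be the part removed. Average the clipped function over a sliding unit interval and subtract its spatial mean. The resulting function $\beta_1$ satisfies the assumptions just used, and
\begin{equation}
(\beta-\beta_1)_q=(1-\sigma_q)\beta_q+\sigma_qy_q,\qquad\sigma_q=\frac{\sin(q/2)}{q/2}.
\end{equation}
The first term contributes at most $CLq_0^4$ to $\E\|\beta-\beta_1\|_V^2$. For the second we split the sum at $|q|=D^{-2}$. Above this value $V\le C\Lambda$, and the Gaussian tail gives $\E y(x)^2\le\exp[-(\ln\Lambda)^2/8]$. By Parseval's identity these modes contribute at most $CL\Lambda\exp[-(\ln\Lambda)^2/8]$. Below it we use the Gaussian Poincar\'e inequality, which bounds the variance of a functional of $\beta$ by the maximum of the spectrum times the mean square gradient. Since $y(x)$ is a $1$-Lipschitz function of $\beta(x)$, this gives $\E|y_q|^2\le4DL$, so these modes contribute at most $CL\Lambda/D$.

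Altogether $\E\|\beta-\beta_1\|_V^2\le CL\delta^2$. In the shifted Hamiltonian $\beta$ appears only in $\frac12\|\rho-\beta\|_V^2$, so the triangle inequality gives $|F(\beta)^{1/2}-F(\beta_1)^{1/2}|\le\|\beta-\beta_1\|_V$. Together with $F(\beta_1)\le CL$, this proves Eq.~(\ref{energy}).

{\it Static screening.} From now on, potentials $\phi$ are real and have Fourier components only for $|q|\le2q_0$. Let $G(\phi)$ be the ground-state energy of $H(0)+\rho(\phi)$. By Eq.~(\ref{shift}),
\begin{equation}
G(h)=F(\beta)-\tfrac12\|\beta\|_V^2,\qquad E_N[\phi]-E_N=G(h+\phi)-G(h).
\end{equation}
The function $G$ is concave and Lipschitz on a finite-dimensional space. It is therefore differentiable at almost every $h$, and its gradient is given by the ground-state density $\langle\rho_q\rangle$, $|q|\le2q_0$. This density is a stationary random field. We define
\begin{equation}
\varrho(\phi)=\frac1L\sum_q\langle\rho_q\rangle^*\phi_q,\qquad
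\chi(q)=-\frac{{\rm Re}\,\E[\langle\rho_q\rangle^*h_q]}{\E|h_q|^2}.
\end{equation}
The quantity $\chi$ is the averaged static susceptibility, and perfect screening corresponds to $\chi V=1$.

Let $h^+$ be the part of $h$ made of the modes with $\chi V>1$, and let $\sum^+$ denote the sum over these modes. For $0<t\le1$ the variational principle gives $G(h+th^+)\le G(h)+t\varrho(h^+)$. We average this inequality and apply Eq.~(\ref{energy}) to both energies:
\begin{equation}
t\,{\sum_q}^+\chi V^2c\le\E\left[G(h)-G(h+th^+)\right]\le\left(t+\frac{t^2}{2}\right){\sum_q}^+Vc+CL\delta .
\end{equation}
Choosing $t=\Lambda^{-1/8}$ and using Eq.~(\ref{small}), we obtain
\begin{equation}
\frac1L\sum_qVc\,[\chi V-1]_+\le C\Lambda^{-5/8}\ln\Lambda,
\label{screen}
\end{equation}
where $[z]_+=\max(z,0)$. Thus $\chi$ exceeds $1/V$ only by an amount that is small on average.

{\it Nonlinear response.} Equation (\ref{master}) involves finite potentials, so we also need to control the correction to linear response. Set
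\begin{equation}
X(\phi)=\sum_q\frac{h_q^*\phi_q}{\E|h_q|^2},\qquad\kappa(\phi)^2=\E X(\phi)^2=\sum_q\frac{|\phi_q|^2}{LV^2c}.
\end{equation}
Shifting the Gaussian integration variable $h$ by the nonconstant part of $t\phi$ gives the exact relation
\begin{equation}
\frac{d}{dt}\E G(h+t\phi)=\frac NL\int\phi\,dx+\E\left[\varrho(\phi)\,e^{tX-t^2\kappa^2/2}\right].
\label{CM}
\end{equation}
By stationarity, $\E\varrho(\phi)=0$ and $\E[\varrho(\phi)X(\phi)]=-L^{-1}\sum_q\chi|\phi_q|^2$.

Next, $\|\langle\rho\rangle\|_V\le[2F(\beta)]^{1/2}+\|\beta\|_V$, so $\E\|\langle\rho\rangle\|_V^2\le CL$. Since $V\ge1$ for $|q|\le2q_0$, stationarity also gives
\begin{equation}
\E\varrho(\phi)^2=\frac1{L^2}\sum_q|\phi_q|^2\,\E|\langle\rho_q\rangle|^2\le C\max_q|\phi_q|^2 .
\label{var}
\end{equation}
For $\kappa\le1$ and $0\le t\le1$, the mean square of $e^{tX-t^2\kappa^2/2}-1-tX$ equals $e^{t^2\kappa^2}-1-t^2\kappa^2\le\kappa^4$. Integrating Eq.~(\ref{CM}) and using the Schwarz inequality, we find for $\kappa(\phi)\le1$
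\begin{equation}
\E\left(E_N-E_N[\phi]\right)\le-\frac NL\int\phi\,dx-\frac12\E[\varrho(\phi)X(\phi)]+C\kappa(\phi)^2\max_q|\phi_q| .
\label{nonlin}
\end{equation}

{\it Choice of path.} Introduce the plasmon frequency and the single-mode structure factor,
\begin{equation}
\omega_q=|q|V^{1/2},\qquad S_q=\frac{\omega_q}{2V}=\frac{|q|}{2V^{1/2}}.
\end{equation}
Let $f$ be real, with $|f_q|\le1/S_q$ in the band $1/D\le|q|\le q_0$ and no other Fourier components. A prime on a sum will restrict it to this band, in which $C^{-1}\Lambda^{11/12}\le V\le C\Lambda$. We take $T=D$ and
\begin{equation}
f_{\tau,q}=f_q\,\frac{\sinh\omega_q\tau}{\sinh\omega_qD}.
\end{equation}
Note that $\omega_qD\ge C^{-1}\Lambda^{11/24}$ throughout the band.

Split $\phi_\tau$ into $\phi^{(1)}=-\partial_\tau f_\tau$ and $\phi^{(2)}=-\frac12(\partial_xf_\tau)^2$. Both have components only for $|q|\le2q_0$. For the first part,
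\begin{equation}
|\phi^{(1)}_q|\le CVe^{-\omega_q(D-\tau)},\qquad
\kappa(\phi^{(1)})^2\le\frac{C\Lambda^{5/2}}{L}{\sum_q}'|q|\,e^{-2\omega_q(D-\tau)} .
\end{equation}
For the second part, put $\eta_\tau=\frac12\int(\partial_xf_\tau)^2dx$. Then
\begin{equation}
|\phi^{(2)}_q|\le\eta_\tau\le C\Lambda q_0,\qquad\int_0^D\eta_\tau\,d\tau\le C\Lambda^{3/2},\qquad\kappa(\phi^{(2)})\le C\Lambda^{5/4}q_0\eta_\tau .
\end{equation}
It follows that $\kappa(\phi_\tau)\le C\Lambda^{5/4}q_0\le1$ and $\int_0^D\kappa(\phi_\tau)^2d\tau\le C\Lambda^{5/2}q_0$.

The last term of Eq.~(\ref{nonlin}) therefore integrates to $O(\Lambda^4q_0)$. By Eq.~(\ref{var}) and the Schwarz inequality, so do the terms $\E[\varrho(\phi^{(2)})X(\phi^{(1)})]$ and $\E[\varrho(\phi_\tau)X(\phi^{(2)})]$. Since $\Lambda^4q_0\to0$ and $|N/L-1|\le1/D$, Eq.~(\ref{master}) becomes
\begin{equation}
\E B_N(f,D)\le\int_0^Dd\tau\left[\eta_\tau+\frac1{2L}{\sum_q}'\chi(q)|\phi^{(1)}_q|^2\right]+o(1).
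\end{equation}
With $\chi$ replaced by $1/V$, the integral equals $L^{-1}\sum_q'S_q|f_q|^2\coth\omega_qD$. Replacing the hyperbolic cotangent by one changes this by $o(1)$. The excess of $\chi$ over $1/V$ adds at most $CL^{-1}\sum_q'[\chi V-1]_+/S_q$. In the band we have $1/S_q\le C\Lambda^{5/2-11/24}Vc$, so Eq.~(\ref{screen}) controls this sum. We arrive at
\begin{equation}
\E B_N(f,D)\le\frac1L{\sum_q}'S_q|f_q|^2+C\Delta,\qquad\Delta=\Lambda^{17/12}\ln\Lambda .
\label{Bring}
\end{equation}

\section{RESULTS}

{\it Ring.} Define $f^0$ by $f^0_q=1/(4S_q)$ in the band. From Eq.~(\ref{V}),
\begin{equation}
Y\equiv f^0(0)=\frac1{2\pi}\int_{1/D}^{q_0}\frac{dq}{q}V^{1/2}+O(\Lambda^{1/2})=\frac{\sqrt{r_s}}{6}\Lambda^{3/2}+O(\Lambda^{11/8}).
\end{equation}
The slope of $f^0$ is $O(\Lambda^{1/2}q_0)$, so its variation over a unit interval is negligible. Since $1/S_q$ decreases with $|q|$, summation by parts gives $|f^0(d)|\le C\Lambda^{1/2}D/d$ for $0<d\le L/2$.

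Let $I$ and $J$ be unit intervals centered at $0$ and $D$. For the tunneling weight we use $f=f^0$ and $T=T'=D$ in Eq.~(\ref{G2}). By Eq.~(\ref{Bring}), each $B$ averages to at most $Y/4+C\Delta$. Hence $\E\ln\G_\pm(I,2D)\le-Y+C\Delta$.

For the density matrix we use $f(x)=f^0(x)-f^0(x-D)$ in Eq.~(\ref{G1}). The first two terms give $-2Y+O(\Lambda^{1/2})$, and each $B$ averages to at most $Y/2+C\Delta$. With Eq.~(\ref{W}) we obtain our main result. For every $r_s>0$, every Fr\"ohlich coupling, all sufficiently large $D$, and all $L\ge2D$,
\begin{equation}
\boxed{\;
\left.\begin{array}{r}\E\ln\Gamma(I,J)\\[2pt] \E\ln W_\pm(I,1/D)\end{array}\right\}
\le-\frac{\sqrt{r_s}}{6}(\ln D)^{3/2}+C(\ln D)^{17/12}\ln\ln D .\;}
\label{main}
\end{equation}
The bound is uniform in $L$, so it persists in the thermodynamic limit.

The decay is not an effect of rare donor configurations. For any fixed $\gamma$, the probability that $\Gamma$ or $W_\pm$ exceeds $D^{-\gamma}$ tends to zero as $D\to\infty$. To see this for $\Gamma$, replace the last $f$ by $\lambda f$, with $0<\lambda<1$. The sum $B_N(\lambda f,D)+B_N(-\lambda f,D)$ is nonnegative by Eq.~(\ref{pos}), and its mean is at most $\lambda^2Y+C\Delta$. By Markov's inequality it exceeds $\lambda Y$ with probability at most $\lambda+o(1)$. Outside this event $\ln\Gamma\le-\lambda Y+O(\Lambda^{1/2})$. The claim follows because $Y/\Lambda\to\infty$ and $\lambda$ is arbitrary.

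For $W_\pm$, take a fixed number $k$ of unit intervals spaced by $D/k$. For a pair of them, centered at $x_1$ and $x_2$, let $f=f^0(x-x_1)-f^0(x-x_2)$. Apply Eq.~(\ref{G2}) to the first with $\lambda f$ and to the second with $-\lambda f$, and add the two inequalities. The four $B$ terms again have a nonnegative sum, with mean at most $2\lambda^2Y+o(Y)$. The same argument shows that, with probability tending to one, at most one of the $k$ intervals has $W_\pm>D^{-\gamma}$. By stationarity the probability for a given interval is at most $1/k+o(1)$, and $k$ is arbitrary.

We can now compare with earlier work. The GW result \cite{hhd} reduces the Fermi-liquid forms of $\Gamma$ and $W_\pm$ only by a logarithm, whereas Eq.~(\ref{main}) falls faster than any power. Bosonization gives a tunneling density of states whose leading behavior is $\exp[-(\sqrt{V_0}/6)\ln^{3/2}(1/\omega)]$, with $V_0=4e^2/\pi\epsilon_0v_F$ \cite{wang}. This $V_0$ equals our $r_s$, so the two coefficients coincide. Equation (\ref{main}) shows that band curvature, backscattering, and phonon retardation cannot lower the coefficient, however strong they are. The phonons enter the leading term of the bound only through $\epsilon_0$.

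The argument also applies to pairs. If $\psi^\dagger$ and $\psi$ in $\Gamma$ are each replaced by a product of two operators, the first two terms of Eq.~(\ref{G1}) double. Using $2f$ in place of $f$ then multiplies the leading term of Eq.~(\ref{main}) by four. The typical correlations of phonon-bound pairs therefore also decay faster than any power.

{\it Parabolic confinement.} In the second geometry the response to a uniform force $\mathcal F$ is known exactly. Translating the electrons and phonons by $\mathcal F/\Omega^2$ removes the force and leaves the distribution of $U$ unchanged. Hence
\begin{equation}
\E\left(E_N-E_N[-\mathcal Fx]\right)=\frac{N\mathcal F^2}{2\Omega^2}.
\end{equation}
This is the static part of the generalized Kohn theorem \cite{kohn}, combined with statistical translation symmetry \cite{sts}. It remains true with phonons, although the center of mass no longer separates. (Bounds on the center-of-mass variance without phonons are discussed in Ref.~\onlinecite{pan}.) With $f_\tau=\lambda x\sinh\Omega\tau/\sinh\Omega T$, Eq.~(\ref{master}) gives
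\begin{equation}
\E B_N(\lambda x,T)\le\frac{N\lambda^2}{2\Omega}\coth\Omega T .
\label{Btrap}
\end{equation}
Strictly, $f$ must be bounded, so we first clip $x$ to $[-\ell,\ell]$. The change in $x$ is at most $x^2/\ell$, which can be absorbed in a change of $\Omega^2$ of order $1/\ell$. We then let $\ell\to\infty$ in the final inequalities.

We insert Eq.~(\ref{Btrap}) in Eq.~(\ref{G1}) with $T\to\infty$, and in Eq.~(\ref{G2}) with $T'\to\infty$, and optimize over $\lambda$. In terms of
\begin{equation}
s(d)=\frac{\Omega d^2}{2(N+1)},
\end{equation}
the results are
\begin{align}
\E\ln\Gamma(I,J)&\le-\tfrac12s(d)&&\text{for $I$, $J$ separated by a distance $d$},\label{trap1}\\
\E\ln\G_\pm(I,\tau)&\le-s(d)\left(1-e^{-\Omega\tau}\right)&&\text{for $I=[d,\infty)$, $d>0$}.\label{trap2}
\end{align}
These inequalities hold for every $N$ and contain no unknown constants. For a clean wire they involve no averaging at all. The exponential of the right-hand side of Eq.~(\ref{trap2}) is the Laplace transform of lines at energies $j\Omega$ with Poisson weights $e^{-s}s^j/j!$. The satellite series of the independent-boson model \cite{langreth} thus bounds the exact imaginary-time Green's function.

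It remains to relate $s$ to the length of the wire. Put
\begin{equation}
R=\frac{3N}{4},\qquad\Omega^2=\frac{\pi^2r_s\ln N}{2R^2},
\end{equation}
and let $N\to\infty$. We claim that $n_N(z)=\langle\rho(Rz)\rangle$ converges weakly to $[1-z^2]_+$ for every realization of $U$, so that the wire has half-length $R$ and central density one. This is the profile known for ion chains \cite{dubin}.

To prove it, measure energies in units of $\frac14\pi^2r_sR\ln N$, and define $\mathcal E[n]=\int(z^2n+\frac12n^2)\,dz$. Take any $n$ of mass $4/3$ whose square root is smooth and has compact support. There is a Slater determinant with density $n(x/R)$ and kinetic energy $O(N)$ \cite{harriman}. We combine it with the phonon coherent state $a_q=-g\langle\tilde\rho_q\rangle$. The variance of $\rho_q$ in a determinant is at most $N$, so fluctuations add only $O(N)$ to the energy, as does $U$. By Eq.~(\ref{V}), the scaled energy of this trial state tends to $\mathcal E[n]$.

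For the lower bound, drop the kinetic and phonon terms of Eq.~(\ref{H}) and use $\langle\|\rho\|_V^2\rangle\ge\|\langle\rho\rangle\|_V^2$. The second moments of $n_N$ are then bounded, so no mass escapes. By Fatou's lemma in Fourier space, every weak limit $n$ has $\mathcal E[n]$ no greater than the limiting scaled energy. Every limit therefore minimizes the strictly convex functional $\mathcal E$ at mass $4/3$. The minimizer is $[1-z^2]_+$, which proves the claim.

At a fixed fraction $\theta$ of the half-length we now have
\begin{equation}
s(\theta R)=\frac{3\pi\theta^2}{8\sqrt2}\sqrt{r_s\ln N}\,[1+o(1)] .
\end{equation}
For free electrons $\Omega\propto1/R$ and $s$ stays finite, so the divergence is due entirely to the Coulomb tail. Let $\varphi(x)=\langle\Psi_N|\psi(x)|\Psi_{N+1}\rangle$ be the quasiparticle orbital at the Fermi level, whose squared norm is $Z$. Taking $\tau\to\infty$ in Eq.~(\ref{trap2}), we find for the clean wire
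\begin{equation}
\int_{|x|\ge\theta R}|\varphi(x)|^2dx\le2e^{-s(\theta R)} .
\end{equation}
This vanishes faster than any power of $1/\ln N$ for each $\theta>0$. In a Fermi liquid the same integral would stay finite for $\theta<1$.

The right-hand sides of Eqs.~(\ref{trap1}) and (\ref{trap2}) do not contain $U$. Impurities therefore cannot give a finite typical (geometric mean) weight to the part of $\varphi$ in $x\ge\theta R$, nor by symmetry to the part in $x\le-\theta R$. The finite $Z$ of Refs.~\onlinecite{hhd,hu} was obtained by broadening the polarizability while keeping the electron propagators clean. In the confined wire it cannot correspond to an extended quasiparticle. Our bounds do not exclude a quasiparticle localized by the disorder.

\section{SUMMARY AND CONCLUSION}

We have bounded the single-electron correlations of a polar quantum wire without expanding in the Coulomb or the Fr\"ohlich interaction and without linearizing the band. On a ring with a vanishing modulation of the donor charge, the typical density matrix and tunneling weight decay at least as fast as Schulz's law, with coefficient $\sqrt{r_s}/6$. In a parabolically confined wire, the quasiparticle weight outside any fixed central fraction vanishes without any modulation, and its typical value still vanishes in the presence of impurities. The loss of the Fermi surface seen in the GW approximation thus has a nonperturbative counterpart at every coupling, and the suppression is much stronger than that approximation indicates.

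The results have definite limits. We have not proved Eq.~(\ref{main}) for $\beta=0$, since the averaging is what excludes an accidental softening of the static response. All our inequalities are upper bounds. We expect the polaronic mass enhancement to raise the true coefficient above $\sqrt{r_s}/6$, but we have not shown this. Equation (\ref{main}) is asymptotic and assumes that no gate screens the interaction, and subleading terms matter at experimental scales \cite{wang}. Finally, the method concerns the spectrum near threshold. The line shapes of the plasmon and phonon satellites and the hot-electron damping rates computed in Ref.~\onlinecite{hhd} lie outside its scope.

\end{document}
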